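\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2cm]{geometry}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\cR}{{\cal R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\Large\bf Tetracritical point of the sigma model on real Stiefel manifolds:\\
three-loop exponents and all-loop factorization at large $N$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The two beta functions of the nonlinear sigma model on the Stiefel manifold
$SO(N)/SO(N-k)$ in $d=2+\eps$ dimensions are derived in closed form at three
loops, for arbitrary $N$, $k$ and anisotropy. Both exponents of the
tetracritical point, which requires a non-Abelian structure group ($k\geq3$),
are obtained through order $\eps^3$. So are those of the chiral point and the
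dimensions of all operators without derivatives. It is further shown, at every
loop order, that for large $N$ the tetracritical point splits into the critical
points of the Grassmannian model and of the $SO(k)$ principal chiral model.
Its two exponents have an avoided crossing at $\eps\simeq(k-2)/N$.
\end{abstract}

\section{Introduction}

A sigma model on an irreducible symmetric space has a single coupling. A model
of orthonormal $k$-frames in $\mathbb{R}^N$ has two, since the base and the fiber
of the bundle $V_k(\mathbb{R}^N)\to{\rm Gr}_k(\mathbb{R}^N)$ can be scaled
independently~\cite{Gav89}. Gavrilik and Nazarenko~\cite{GN} derived its
one-loop renormalization group (RG) and evaluated the exponents at a
tetracritical point, present for $k\geq3$. The case $N=5$, $k=3$ has since been
applied to competing antiferromagnetic and superconducting orders~\cite{GLN}.

The same model describes frustrated magnets, and there it has been taken one
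order further. The two-loop RG was studied for $k=2$ by Azaria et
al.~\cite{ADDJ} and for all $k$ by Pelissetto, Rossi and Vicari~\cite{PRV}.
The latter authors found the exponents to order $\eps^2$ and discussed the
large-$N$ limit and the related gauge theory. In their terminology the
tetracritical point is the antichiral point of the sigma model, and the other
fixed point is the chiral one. To our knowledge, two loops is the highest order
published for general $N$ and $k$.

We go beyond these works in three respects. {\it First}, we obtain the
three-loop beta functions, Eqs.~(\ref{beta})--(\ref{Qw}). They follow from the
known general formula~\cite{Gra,FM}, once its derivative terms are expressed
through the spectrum of the curvature operator. {\it Second}, we find the
exponents to order $\eps^3$, Eqs.~(\ref{y1})--(\ref{dim}). {\it Third}, we
identify the large-$N$ tetracritical point to all orders in $\eps$,
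Eq.~(\ref{Mfac}). All results are statements about perturbation series in
minimal subtraction.

The action for an $N\times k$ matrix field $U$, with $U^\top U=I_k$, is
\begin{equation}
{\cal A}=\frac{1}{2T}\int\Tr\left(F^\top F+\lambda\,\omega^\top\omega\right)\rmd^dx,
\qquad \omega=U^\top\nabla U,\quad F=(I_N-UU^\top)\nabla U .
\end{equation}
We take $2\leq k<N$ and write throughout
\begin{equation}
t=\frac{T}{2\pi},\qquad \tau=\frac{t}{\lambda},\qquad n=N-k,\qquad p=k-1,\qquad q=k-2 .
\end{equation}

\section{Curvature spectrum of the Stiefel manifold}

{\bf Connection.} The tangent space at the origin is $H\oplus V$. Here
$H=\mathbb{R}^n\otimes\mathbb{R}^k$ has dimension $d_F=nk$, and
$V=\mathfrak{so}(k)$ has dimension $d_\omega=kp/2$. Let $e_i\in H$ and
$X_a\in V$ be the elementary skew matrices in $\mathfrak{so}(N)$. Then $e_i$ and
$e_a=X_a/\sqrt{2\lambda}$ form an orthonormal frame. Capital indices run over
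the whole frame. Define
\[
[X_a,X_b]=f_{abc}X_c,\qquad [X_a,e_i]=(L_a)_{ij}e_j .
\]
It follows that $[L_a,L_b]=-f_{abc}L_c$, $L_aL_a=-p$,
$\Tr(L_aL_b)=-2n\delta_{ab}$ and $f_{acd}f_{bcd}=2q\delta_{ab}$.

The Levi-Civita connection is given by the Nomizu map~\cite{KN}
\begin{equation}\label{Nom}
\begin{aligned}
\Lambda(X_a)X_b&=\tfrac12[X_a,X_b],&\qquad \Lambda(X_a)e_i&=(1-\lambda)[X_a,e_i],\\
\Lambda(e_i)e_j&=\tfrac12[e_i,e_j]_V,& \Lambda(e_i)X_a&=\lambda[e_i,X_a],
\end{aligned}
\end{equation}
which is metric and torsion free. On an invariant tensor, $\nabla_X$ acts as the
derivation $\Lambda(X)$.

The group $O(n)\times O(k)$ acts by isometries fixing the origin, and $H$ and
$V$ are irreducible and inequivalent under it. Hence there is no invariant
vector. Every invariant symmetric tensor has the form
$Y=Y_F(1-P)+Y_\omega P$, where $P$ projects on $V$.

{\bf Curvature.} We use
$R(X,Y)=[\Lambda(X),\Lambda(Y)]-\Lambda([X,Y]_{H\oplus V})-\ad[X,Y]_{\mathfrak{so}(n)}$,
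with $R_{ABAB}>0$ on a sphere. The nonzero components are
\begin{equation}\label{Riem}
\begin{aligned}
R_{ijlm}&=R^{\rm Gr}_{ijlm}-\lambda(L_a)_{ij}(L_a)_{lm}
-\tfrac{\lambda}{2}\left[(L_a)_{il}(L_a)_{jm}-(L_a)_{im}(L_a)_{jl}\right],\\
R_{aibj}&=-\tfrac{\lambda}{4}\{L_a,L_b\}_{ij}+\tfrac{1-\lambda}{4}f_{abc}(L_c)_{ij},\\
R_{abij}&=\tfrac{1-\lambda}{2}f_{abc}(L_c)_{ij},\qquad
R_{abcd}=\tfrac{1}{8\lambda}f_{abe}f_{cde}.
\end{aligned}
\end{equation}
The Grassmannian curvature is
$R^{\rm Gr}_{ijlm}=(L_a)_{ij}(L_a)_{lm}+(M_\alpha)_{ij}(M_\alpha)_{lm}$,
where $M_\alpha$ are the elementary generators of $\mathfrak{so}(n)$ on $H$.
The Ricci eigenvalues are those of~\cite{GN}:
\begin{equation}\label{ric}
r_F=N-2-p\lambda,\qquad r_\omega=\frac{q}{4\lambda}+n\lambda .
\end{equation}

{\bf Spectrum.} Let $(\cR h)_{AB}=R_{ACBD}h_{CD}$, and let $\cR_+$ and $\cR_-$
be its restrictions to symmetric and skew tensors. Contractions of (\ref{Riem})
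are polynomials in $n$ and $k$, so we may decompose tensors as for large $n$ and
$k$. We use the relation
$(X_a)_{\alpha\beta}(X_a)_{\gamma\delta}=\delta_{\alpha\gamma}\delta_{\beta\delta}
-\delta_{\alpha\delta}\delta_{\beta\gamma}$
and the Casimir eigenvalue $c_k=\sum_jl_j(l_j+k-2j)$ of an $O(k)$
representation with rows $l_j$. There are four kinds of matrix elements.

(i) On $H\otimes H$, with the first factor referring to $O(n)$ and the second to $O(k)$,
\[
\cR=(1-\lambda)\,1\otimes(K-\sigma)+\left(1-\tfrac\lambda2\right)(K-\sigma)\otimes1
+\tfrac\lambda2\,(K\otimes\sigma-\sigma\otimes K).
\]
Here $K$ is contraction and $\sigma$ is transposition. On the scalar ($\mathbf 1$),
traceless symmetric ($\mathbf S$) and skew ($\mathbf A$) tensors of $O(m)$, the
pair $(K,\sigma)$ equals $(m,1)$, $(0,1)$ and $(0,-1)$.

(ii) On $V\otimes V$ one has $\cR=(8\lambda)^{-1}\ad X_c\otimes\ad X_c=(4q-c_k)/(16\lambda)$.

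(iii) The components $R_{aibj}$ join these two spaces in the representations
$(\mathbf1,\mathbf1)$, $(\mathbf1,\mathbf S)$ and $(\mathbf1,\mathbf A)$. Each gives a
symmetric $2\times2$ block. We denote it by $[\alpha,\beta;\gamma]$, where $\alpha$
is the $HH$ entry, $\beta$ is the $VV$ entry, and $\gamma$ is the square of the
off-diagonal entry.

(iv) On mixed tensors, $\cR_\pm=\frac14(2-2\lambda\pm1)G\pm\frac\lambda2G'$, where
$G_{ai,bj}=f_{abc}(L_c)_{ij}$ and $G'_{ai,bj}=(L_aL_b)_{ij}$. On the vector,
three-form and hook representations of $O(k)$, the pair $(G,G')$ equals
$(q,-p)$, $(2,0)$ and $(-1,0)$.

The resulting spectrum is listed in Table~\ref{tab1}.

\begin{table}[h]
\caption{\label{tab1}Spectrum of $\cR_\pm$. Here $\varrho=2-\frac32\lambda$,
$x=n(1-\lambda)-\frac\lambda2$, $v=\frac q4+\frac\lambda2$,
$s_m=\frac12(m+2)(m-1)$ and $a_m=\frac12m(m-1)$. On the rest of $V\wedge V$, $\cR_-=0$.}
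\begin{center}\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|}\hline
Representation&Dimension&$\cR_+$&$\cR_-$\\\hline
$(\mathbf1,\mathbf1)$&$1$&$[n+p\varrho-k,\ \frac{q}{4\lambda};\ \frac12np\lambda^2]$&\\
$(\mathbf1,\mathbf S)$&$s_k$&$[n-\varrho,\ \frac{q-2}{8\lambda};\ \frac14nq\lambda^2]$&\\
$(\mathbf1,\mathbf A)$&$a_k$&&$[x,\ \frac{q}{8\lambda};\ \frac14nq(1-\lambda)^2]$\\\hline
$HH$: $(\mathbf S,\mathbf1)$&$s_n$&$p\varrho-k$&\\
$HH$: $(\mathbf S,\mathbf S)$, $(\mathbf A,\mathbf A)$&$s_ns_k$, $a_na_k$&$-\varrho$, $\varrho$&\\
$HH$: $(\mathbf A,\mathbf1)$&$a_n$&&$k-p\lambda/2$\\
$HH$: $(\mathbf S,\mathbf A)$, $(\mathbf A,\mathbf S)$&$s_na_k$, $a_ns_k$&&$-\lambda/2$, $\lambda/2$\\\hline
$VV$: four-form&$\binom k4$&$1/(2\lambda)$&\\
$VV$: Weyl&$k(k+1)(k+2)(k-3)/12$&$-1/(4\lambda)$&\\\hline
$HV$: vector&$nk$&$(3-2\lambda)q/4-p\lambda/2$&$v$\\
$HV$: three-form&$n\binom k3$&$(3-2\lambda)/2$&$(1-2\lambda)/2$\\
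$HV$: hook&$nk(k^2-4)/3$&$-(3-2\lambda)/4$&$-(1-2\lambda)/4$\\\hline
\end{tabular}
\end{center}
\end{table}

\section{Background field formalism at three loops}

{\bf General formulas.} Let $z=\ln\mu$, with $\mu$ the renormalization scale.
In minimal subtraction, the metric $g$ of any target space
obeys~\cite{Fri,Gra,FM}
\begin{equation}\label{gen}
t\,\frac{\rmd}{\rmd z}\frac{g}{t}=-\eps g+b,\qquad
b=t\,\Ric+\frac{t^2}{2}S+\frac{t^3}{8}Q+O(t^4),
\end{equation}
where $S_{AB}=R_{ACDE}R_{BCDE}$ and
\begin{equation}\label{Q}
Q_{AB}=\nabla_CR_{ADEF}\nabla_CR_{BDEF}-\tfrac12\nabla_AR_{CDEF}\nabla_BR_{CDEF}
+4R_{CDEF}R_{AEDG}R_{BCFG}+3R_{ACBD}S_{CD}.
\end{equation}
The dimensions of functions on the target are the eigenvalues of~\cite{Osb,Tse}
\begin{equation}\label{gam}
\widehat\Delta=-\frac t2\nabla^2-\frac{3t^3}{16}S_{AB}\nabla_A\nabla_B+O(t^4).
\end{equation}
We have omitted terms containing vector fields built from the curvature, since
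these vanish here. On the sphere, (\ref{gen})--(\ref{gam}) reproduce the
three-loop functions of~\cite{HB}.

{\bf Reduction to the spectrum.} Define
\[
C^\pm_{AB}=(\cR_\pm^3)_{AG,BG},\qquad Y_{AB}=\Ric_{DG}R_{ADEF}R_{BGEF},\qquad Z=\cR S .
\]
Note that $S_{AB}=4(\cR_-^2)_{AG,BG}$. The three factors in the third term of
(\ref{Q}) are $R_{AEDG}=-\cR_{AG,ED}$, $R_{CDEF}=-\cR_{ED,FC}$ and
$R_{BCFG}=-\cR_{BG,CF}$. Their product is $-\cR^3$ with one transposition, so
this term equals $4(C^--C^+)$.

By the Bianchi identity
$\nabla_AR_{CDEF}=\nabla_CR_{ADEF}-\nabla_DR_{ACEF}$, the first two terms of
(\ref{Q}) add up to
\[
{\cal E}_{AB}=\nabla_CR_{ADEF}\nabla_DR_{BCEF}.
\]
It suffices to contract ${\cal E}$ with $h=g$ and with $h=P$. Total divergences
vanish pointwise, because there is no invariant vector. Integrating by parts gives
\begin{equation}\label{parts}
h_{AB}{\cal E}_{AB}=h_{AB}W_{AB}-h_{AB}R_{ADEF}[\nabla_C,\nabla_D]R_{BCEF},
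\end{equation}
where the invariant tensor $W$ is defined by
\begin{equation}\label{W}
h_{AB}W_{AB}=(\nabla_D\nabla_Ch_{AB})R_{ADEF}R_{BCEF}
+2(\nabla_Ch_{AB})\Theta_{AEF}R_{BCEF}+h_{AB}\Theta_{AEF}\Theta_{BEF},
\end{equation}
with $\Theta_{AEF}=\nabla_DR_{ADEF}=\nabla_F\Ric_{AE}-\nabla_E\Ric_{AF}$.
The commutator in (\ref{parts}) equals
\[
R_{ADEF}\left(R_{BGCD}R_{GCEF}+\Ric_{GD}R_{BGEF}+2R_{EGCD}R_{BCGF}\right)
=\left[-4C^-+Y-2(C^++C^-)\right]_{AB}.
\]
Collecting terms,
\begin{equation}\label{Qred}
Q=10\,C^--2\,C^+-Y+3Z+W .
\end{equation}

{\bf Derivative terms.} Put $\delta=r_\omega-r_F$. Then $\Theta=\delta\,\theta$, where
$\theta_{AEF}=\nabla_FP_{AE}-\nabla_EP_{AF}$. By (\ref{Nom}), the only nonzero
components of $\nabla P$ are $\nabla_iP_{ja}=\nabla_iP_{aj}=\phi_{aij}$, with
$\phi_{aij}=\pm\sqrt{\lambda/2}\,(L_a)_{ij}$ and $|\phi|^2=n\lambda d_\omega$.

The two-forms $\theta_{a\cdot\cdot}$ lie in the $HH$ part of $(\mathbf1,\mathbf A)$
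and have total squared norm $4|\phi|^2$. The two-forms $\theta_{i\cdot\cdot}$ lie
in the mixed vector representation and have total squared norm $2|\phi|^2$.
For $h=P$, the last two terms of (\ref{W}) are therefore
$2\delta(4x+2v)|\phi|^2+4\delta^2|\phi|^2$. For $h=g$, the whole of (\ref{W}) is
$6\delta^2|\phi|^2$.

The first term of (\ref{W}) is found by varying the metric. Let $J$ be skew in
both pairs of indices. Under $g\to g+h$, to first order,
\begin{equation}\label{var}
J_{ABCD}\,\delta_h(R^{AB}{}_{CD})=2J_{ABCD}\nabla_C\nabla_Bh_{AD}-J_{ABCD}h_{BE}R_{AECD}.
\end{equation}
With $J_{ABCD}=R_{ABEF}R_{CDEF}$, this shows that the term in question equals
$-\frac43\delta_h\Tr\cR_-^3-4h_{AB}C^-_{AB}$. For $h=P$ the variation is
$\lambda\partial_\lambda$. Hence
\begin{equation}\label{Wres}
\begin{aligned}
W_\omega&=-\tfrac43\lambda\partial_\lambda\Big(C^-_\omega+\frac{2n}{p}C^-_F\Big)
-4C^-_\omega+4n\lambda\,\delta\,(2x+v+\delta),\\
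W_F&=\frac{p}{2n}\left(6n\lambda\delta^2-W_\omega\right).
\end{aligned}
\end{equation}
Every term of (\ref{Qred}) is now a finite sum over Table~\ref{tab1}. The sums
are evaluated in Appendix~\ref{AppA}.

\section{Beta functions of the two couplings}

{\bf Beta functions.} The two components of (\ref{gen}) give
\begin{equation}\label{beta}
\beta_t=t(\eps-b_F),\qquad \beta_\tau=\tau(\eps-b_\omega),\qquad
\beta_\lambda=\lambda(b_\omega-b_F).
\end{equation}
Here $b_{F,\omega}=t\,r_{F,\omega}+\frac12t^2S_{F,\omega}+\frac18t^3Q_{F,\omega}+O(t^4)$.
The one-loop coefficients are (\ref{ric}). The two-loop ones are
\begin{equation}\label{S}
\begin{aligned}
S_F&=2(2nk-N)+\tfrac34pq-\tfrac32p(4n+q)\lambda+p(3n+k)\lambda^2,\\
S_\omega&=\frac{q^2}{16\lambda^2}+n\left[\tfrac32q-3q\lambda+(2q+1)\lambda^2\right].
\end{aligned}
\end{equation}
The three-loop coefficients are
\begin{align}
Q_F={}&2(n-1)(n+3)+p\,n^2\left(12-24\lambda+15\lambda^2-2\lambda^3\right)\nonumber\\
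&+p\,n\left[\tfrac{61}{4}q+24-(34q+60)\lambda+\left(\tfrac{45}{2}q+48\right)\lambda^2-(4q+13)\lambda^3\right]\nonumber\\
&+p\Big[\frac{5q^2}{16\lambda}+\tfrac38q^2-10q-26-\left(\tfrac52q^2-16q-40\right)\lambda
+\tfrac12(7q^2+3q)\lambda^2-(2q^2+8q+12)\lambda^3\Big],\label{QF}\\[1mm]
Q_\omega={}&\frac{3q^3}{64\lambda^3}
+n^2\left[q+\left(\tfrac{23}{2}q+24\right)\lambda-(20q+28)\lambda^2+(10q+13)\lambda^3\right]\nonumber\\
&+n\Big[\frac{25q^2}{16\lambda}-\tfrac{11}{2}q^2+\left(\tfrac{27}{2}q^2-\tfrac{13}{4}q-16\right)\lambda
-(18q^2+10q)\lambda^2+(10q^2+18q+14)\lambda^3\Big].\label{Qw}
\end{align}
Independent checks are collected in Appendix~\ref{AppB}.

{\bf Fixed points.} We solve $b_F=b_\omega=\eps$. At leading order the metric is
one of Jensen's Einstein metrics~\cite{Jen},
\[
\lambda_\pm=\frac{N-2\pm\kappa}{2(N-1)},\qquad \kappa=\sqrt{(N-2)^2-(N-1)q}\geq1 .
\]
For $\lambda_-$ we require $k\geq3$, so that $\lambda_->0$. Introduce
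\[
r=r_F(\lambda_\pm),\qquad w=\frac{d_\omega}{d_F+d_\omega}=\frac{p}{2N-k-1},\qquad \bar w=w(1-w).
\]
We parametrize the couplings by $t=(e/r)\exp(w\xi)$ and $\lambda=\lambda_\pm\exp\xi$,
so that varying $\xi$ preserves the volume of the target. The flow becomes
\[
\frac{\rmd\ln e}{\rmd z}=\eps-B,\qquad \frac{\rmd\xi}{\rmd z}=D,
\]
where
\[
B=(1-w)b_F+wb_\omega=\sum_\ell e^\ell B_\ell(\xi),\qquad
D=b_\omega-b_F=\sum_\ell e^\ell D_\ell(\xi).
\]

From now on $B_\ell$ and $D_\ell$ are taken at $\xi=0$, and primes denote
$\xi$-derivatives. Thus $B_\ell$ and $D_\ell$ are the $\ell$-loop coefficients at
$\lambda_\pm$ divided by $r^\ell$, and a prime acts on those coefficients as
$\lambda\partial_\lambda+\ell w$. We have $B_1=1$, $D_1=0$ and $D_1'=\pm\kappa/r$.

Formula (\ref{var}) with $h=P-wg$, applied to the scalar curvature, gives
$B_1'(\xi)=-\bar wD_1(\xi)$. Applied to $\Tr S$ it gives $B_2'=-2\bar wD_2$ at
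$\xi=0$, where $\Theta$ vanishes. The fixed point is then
$\xi=\xi_1e+\xi_2e^2+\ldots$, with
\begin{equation}\label{fp}
\begin{gathered}
\xi_1=-\frac{D_2}{D_1'},\qquad
\xi_2=-\frac{D_3+\xi_1D_2'+\frac12\xi_1^2D_1''}{D_1'},\\
e=\eps-B_2\eps^2+\Big(2B_2^2-B_3-\frac{3\bar wD_2^2}{2D_1'}\Big)\eps^3+O(\eps^4).
\end{gathered}
\end{equation}

{\bf Critical exponents.} The exponents $y_1$ and $y_2$ are the eigenvalues of
$\partial(B,-D)/\partial(\ln e,\xi)$. A positive value means that the
perturbation grows at long distances. The diagonal entries of this matrix are
$\eps+e^2B_2(\xi)+2e^3B_3+\ldots$ and $-\partial_\xi D$. The off-diagonal entries
begin with $-\bar wD_2e^2$ and $-D_2e^2$, so they shift the eigenvalues by
$\pm\chi e^3$, where
\[
\chi=\frac{\bar wD_2^2}{1+D_1'} .
\]
The denominator is positive at both points; at $\lambda_-$ it equals
$(2N-k-1)\lambda_-/r$. Up to $O(\eps^4)$ we obtain
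\begin{align}
y_1&=\frac1\nu=\eps+B_2\eps^2+\Big(2B_3-2B_2^2+\frac{2\bar wD_2^2}{D_1'}+\chi\Big)\eps^3,\label{y1}\\
y_2&=-D_1'e-(D_2'+\xi_1D_1'')e^2
-\left(D_3'+\xi_1D_2''+\xi_2D_1''+\tfrac12\xi_1^2D_1'''+\chi\right)e^3.\label{y2}
\end{align}
For small $\eps>0$, the point $\lambda_+$ has $y_2<0$ and describes an ordinary
transition. The point $\lambda_-$ has $0<y_2<y_1$. It is a sink for growing
$\mu$, as in~\cite{GN}, and has two relevant directions, with crossover exponent
$y_2/y_1$.

Next, take a function of $U$ in an $O(N)\times O(k)$ multiplet with Casimir
eigenvalues $c_N$ and $c_k$. Since $\Lambda(e_i)e_i=\Lambda(e_a)e_a=0$, the
operators $-\nabla_i\nabla_i$ and $-\nabla_a\nabla_a$ act on it as $c_N-c_k$ and
$c_k/(2\lambda)$. By (\ref{gam}), its dimension is
\begin{equation}\label{dim}
\Delta=\frac t2\left[(c_N-c_k)\left(1+\tfrac38t^2S_F\right)
+\frac{c_k}{2\lambda}\left(1+\tfrac38t^2S_\omega\right)\right]+O(\eps^4),
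\end{equation}
evaluated at the fixed point (\ref{fp}). The field $U$ has $(c_N,c_k)=(N-1,p)$,
and $\eta=2\Delta_U-\eps$. The Grassmannian order parameter, the traceless part
of $UU^\top$, has $(2N,0)$. The chirality, a skew product of two columns of $U$,
has $(2N-4,2q)$.

Table~\ref{tab2} gives examples. For $N=12$, $k=9$ and $d=2.2$, the case
considered in~\cite{GN}, the one-, two- and three-loop truncations at the
tetracritical point give $1/y_1=5,\ 4.48,\ 4.43$ and $\eta=0.291,\ 0.236,\ 0.248$.

\begin{table}[h]
\caption{\label{tab2}Coefficients of $\eps$, $\eps^2$, $\eps^3$ in the exponents.
The first row is exact and the others are rounded.}
\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
$(N,k)$&Point&$y_1$&$y_2$&$\eta$\\\hline
$(4,3)$&$\lambda_-$&$1,\ 0.6,\ 0.26$&$0.6,\ 0.18,\ 0.078$&$3.2,\ -2.52,\ 2.856$\\
$(5,3)$&$\lambda_-$&$1,\ 0.750,\ 0.430$&$0.796,\ 0.477,\ 0.095$&$3.440,\ -2.659,\ 3.126$\\
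$(12,9)$&$\lambda_-$&$1,\ 0.582,\ 0.285$&$0.592,\ 0.375,\ 0.065$&$1.456,\ -1.375,\ 1.506$\\\hline
$(5,3)$&$\lambda_+$&$1,\ 0.750,\ 0.605$&$-1.322,\ -0.443,\ 0.421$&$1.086,\ -1.668,\ 1.841$\\
$(12,9)$&$\lambda_+$&$1,\ 0.597,\ 0.405$&$-1.038,\ -0.617,\ 0.109$&$0.937,\ -1.244,\ 1.253$\\\hline
\end{tabular}
\end{center}
\end{table}

\section{Tetracritical point at large $N$ to all loops}

{\bf Factorization.} Fix $k\geq3$. As $N\to\infty$ we have $\lambda_-\simeq q/(4N)$,
so the quantities to keep fixed are $Nt$ and $\tau$. We show that in this limit,
at every loop order,
\begin{equation}\label{fac}
b_F=b_{\rm Gr}(t)+O(N^{-2}),\qquad b_\omega=b_{\rm PC}(\tau)+O(N^{-1}).
\end{equation}
Here $b_{\rm Gr}$ and $b_{\rm PC}$ are the functions $b$ of the model on
${\rm Gr}_k(\mathbb{R}^N)$ and of the $SO(k)$ principal chiral model. The
mechanism is the familiar $1/N$ suppression of the composite gauge
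field~\cite{Hi80,PRV}.

We use only the general form of the background field expansion~\cite{Fri}. The
$\ell$-loop term of $b$ is $t^\ell$ times a sum, with universal coefficients, of
connected contractions of tensors $\nabla^mR$ with $\sum(m+2)=2\ell$.

{\it Step 1: vertices.} Put $\hat f=f/\sqrt{2\lambda}$ and $\hat L=\sqrt{2\lambda}\,L$.
By (\ref{Riem}), $R$ is a sum of $R^{\rm Gr}$ and connected products
$\hat L\hat L$, $\hat f\hat L$ and $\hat f\hat f$, with coefficients polynomial in
$\lambda$. By (\ref{Nom}), the derivative $\nabla_i$ attaches a vertex
$\frac12\hat L$ to one leg of a tensor.

All $\nabla^mR$ are annihilated by the isotropy generator $\ad\,e_a$. We may
therefore replace $\Lambda(e_a)$ by $\Lambda(e_a)-(1-\lambda)\ad\,e_a$. This
operator vanishes on $H$ and attaches $(\lambda-\frac12)\hat f$ to a vertical leg.

Consequently $d_Fb_F$ and $d_\omega b_\omega$ are sums of closed connected graphs
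with coefficients polynomial in $\lambda$. After the factor $t^\ell$ is
distributed, their vertices are
\[
t\,R^{\rm Gr},\qquad \sqrt t\,\hat L=t\sqrt{2/\tau}\,L,\qquad \sqrt t\,\hat f=\sqrt{\tau/2}\,f .
\]
The first two are $O(1/N)$ and the third is $O(1)$.

{\it Step 2: pure graphs.} Graphs made of $R^{\rm Gr}$ alone contain no
derivative, and they sum to $d_Fb_{\rm Gr}$. In graphs made of $\hat f$ alone,
the derivative terms cancel by the Jacobi identity, and the rest sums to
$d_\omega b_{\rm PC}$. Both targets are symmetric spaces, so these are their
complete functions $b$.

{\it Step 3: mixed graphs.} In any other graph, delete the vertical lines and
the vertices $\hat f$. Consider a remaining connected component, with $m$
vertices $R^{\rm Gr}$ and $m'$ vertices $\hat L$. Since the original graph is
connected and mixed, $m'\geq1$. If $m'=1$, the component is an invariant element
of $\mathfrak{so}(k)$ and vanishes. So we may assume $m'\geq2$.

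One $O(n)$ index line passes through each $\hat L$, and two pass through each
$R^{\rm Gr}$. The closed index loops are thus joined only at the $m$ quartic
vertices, and there are at most $m+1$ of them. The component is
$O(N^{m+1-m-m'})=O(1/N)$. Hence every mixed graph is $O(1/N)$. Dividing by
$d_F\sim N$ or by $d_\omega\sim1$ proves (\ref{fac}).

{\bf Exponents.} At each order the remainders in (\ref{fac}) are polynomials in
$Nt$, $\tau^{\pm1}$ and $1/N$, so the estimates can be differentiated. In the
variables $Nt/\eps$ and $\tau/\eps$, the fixed-point equations at $\eps=1/N=0$
read $Nt/\eps=1$ and $q\tau/(4\eps)=1$. Their Jacobian is invertible. The
solution is therefore a power series in $\eps$ whose coefficients are regular in
$1/N$. To every order in $\eps$, the stability matrix is
\begin{equation}\label{Mfac}
M=\frac{\partial(b_F,b_\omega)}{\partial(\ln t,\ln\tau)}=
\begin{pmatrix}1/\nu_{\rm Gr}+O(N^{-2})&O(N^{-2})\\ O(N^{-1})&1/\nu_{\rm PC}+O(N^{-1})\end{pmatrix}.
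\end{equation}
At $N=\infty$ the two exponents are $1/\nu_{\rm Gr}=\eps$ \cite{Hi80} and
\[
1/\nu_{\rm PC}=\eps+\tfrac12\eps^2+\tfrac14\eps^3+\ldots .
\]
For $k=3$, the latter is the series of the $O(4)$ model to all orders, because
$SO(3)$ is locally $S^3$.

In the same limit, (\ref{dim}) gives
\begin{equation}
\eta\to\frac{2(k-1)}{k-2}\left(\eps-\tfrac12\eps^2+\tfrac12\eps^3\right)+O(\eps^4).
\end{equation}
This corrects the remark in~\cite{GN} that $\eta$ vanishes at large $N$. The term
$p/(2\lambda_-)$ in the anomalous dimension grows like $N$ and cannot be dropped.

{\bf Avoided crossing.} Let $\eps$ be of order $1/N$. The $\ell$-loop terms of $M$
are $O(\eps^\ell)$ uniformly in $N$, so (\ref{ric}), (\ref{S}) and (\ref{fac}) give
\[
M_{22}-M_{11}=\frac\eps2\Big(\eps-\frac qN\Big)+O(N^{-3}),\qquad
M_{12}M_{21}=\frac{pq^2\eps^2}{8N^3}\left[1+O(N^{-1})\right].
\]
The product is positive, so the eigenvalues stay real and distinct. They come
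closest at $\eps\simeq(k-2)/N$. Beyond this value, the most relevant perturbation
is the fiber coupling $\tau$. For large $N$, the separate series (\ref{y1}) and
(\ref{y2}) at $\lambda_-$ should therefore be used only for $\eps<(k-2)/N$. The
series for the entries of $M$ have no such restriction.

\section{Conclusions}

We have extended the RG of the Stiefel sigma model to three loops for all $N$ and
$k$. This gives the exponents of both fixed points, and the dimensions of all
order parameters without derivatives, through $\eps^3$. At large $N$, the two
relevant directions of the tetracritical point correspond, to all orders, to the
ordering transitions of the base and of the fiber. The series are insensitive to
topological defects, so they do not by themselves decide whether this point
survives at $d=3$. That question is the natural next one for the applications
proposed in~\cite{GN,GLN}.

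\appendix
\section{\label{AppA}Evaluating the traces}

The partial traces follow from Table~\ref{tab1} by
\[
d_FC^\pm_F=\Tr_{HH}\cR_\pm^3+\tfrac12\Tr_{HV}\cR_\pm^3,\qquad
d_\omega C^\pm_\omega=\Tr_{VV}\cR_\pm^3+\tfrac12\Tr_{HV}\cR_\pm^3 .
\]
The same rule with $4\cR_-^2$ gives $S$. The cube of a block $[\alpha,\beta;\gamma]$
has diagonal entries $\alpha^3+\gamma(2\alpha+\beta)$ and
$\beta^3+\gamma(\alpha+2\beta)$. Its square has diagonal entries $\alpha^2+\gamma$ and
$\beta^2+\gamma$. The mixed traces are
\begin{align*}
4\,\Tr_{HV}\cR_-^2/(nkp)&=\tfrac12q-q\lambda+p\lambda^2\equiv\varpi,\\
\Tr_{HV}\cR_-^3/(nkp)&=\tfrac1{64}q^2+\tfrac3{16}q\lambda^2-\tfrac18(q-1)\lambda^3,\\
\Tr_{HV}\cR_+^3/(nkp)&=\tfrac1{64}q^2(3-4\lambda)^3+\tfrac9{16}q\lambda^2-\tfrac18(5q+1)\lambda^3 .
\end{align*}
These rules give (\ref{S}) and $C^\pm$.

The tensor $Y$ is the partial trace of $4\cR_-^2$ weighted with $\Ric$. For $Z$ we
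use $R_{aiaj}=\frac12p\lambda\delta_{ij}$ and $R_{aibi}=n\lambda\delta_{ab}$. Thus
\begin{align*}
Y_F&=r_FS_F+\tfrac12p\varpi\delta,& Z_F&=r_FS_F+\tfrac12p\lambda(S_\omega-S_F),\\
Y_\omega&=r_\omega S_\omega-n\varpi\delta,& Z_\omega&=r_\omega S_\omega-n\lambda(S_\omega-S_F).
\end{align*}
Finally, $W$ is given by (\ref{Wres}).

The $n$-independent parts of the vertical components are $q^3/(512\lambda^3)$ for
$C^\pm_\omega$, $q^3/(64\lambda^3)$ for $Y_\omega$ and $Z_\omega$, and zero for
$W_\omega$. Their remaining coefficients are as follows.
\begin{center}\small\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|cc|c|c|c|c|c|}\hline
&&$\lambda^{-1}$&$1$&$\lambda$&$\lambda^2$&$\lambda^3$\\\hline
$C^-_\omega$&$n^2$&0&$\frac14q$&$-\frac34q$&$\frac34q$&$-\frac14q$\\
&$n$&$\frac1{16}q^2$&$-\frac7{64}q^2$&$\frac1{16}q(q-2)$&$\frac7{16}q$&$\frac18(1-2q)$\\\hline
$C^+_\omega$&$n^2$&0&0&0&$\frac14(q+2)$&0\\
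&$n$&0&$\frac{27}{64}q^2$&$-\frac{13}8q^2$&$\frac94q^2+\frac1{16}q$&$-q^2-\frac14q-\frac78$\\\hline
$Y_\omega$&$n^2$&0&$\frac12q$&0&$1-q$&$q$\\
&$n$&$\frac5{16}q^2$&0&$-\frac54q^2-\frac12q$&$2q(q+1)$&$-(q+1)^2$\\\hline
$Z_\omega$&$n^2$&0&0&$4q+6$&$-6(q+1)$&$3(q+1)$\\
&$n$&$\frac38q^2$&$-\frac34q^2$&$\frac54q^2-q-4$&$-\frac32q(q+1)$&$(q+1)(q+2)$\\\hline
$W_\omega$&$n^2$&0&$-q$&$7q+6$&$-10q-8$&$\frac92q+4$\\
&$n$&$\frac18q^2$&$-\frac{21}{16}q^2$&$\frac{37}8q^2+\frac12q-4$&$-7q^2-\frac{31}4q$&$4q^2+9q+4$\\\hline
\end{tabular}
\end{center}

For the horizontal components we separate the value on the sphere ($k=1$):
\begin{gather*}
C^-_F=\tfrac12(n-1)+p\,\hat C^-,\qquad C^+_F=(n-1)\left(n-\tfrac52\right)+p\,\hat C^+,\\
Y_F=2(n-1)^2+p\,\hat Y,\qquad Z_F=2(n-1)^2+p\,\hat Z,\qquad W_F=p\,\hat W .
\end{gather*}
The coefficients of the hatted quantities are as follows.
\begin{center}\small\renewcommand{\arraystretch}{1.35}
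\begin{tabular}{|cc|c|c|c|c|c|}\hline
&&$\lambda^{-1}$&$1$&$\lambda$&$\lambda^2$&$\lambda^3$\\\hline
$\hat C^-$&$n^2$&0&$\frac12$&$-\frac32$&$\frac32$&$-\frac12$\\
&$n$&0&$\frac34(q+2)$&$-\frac14(6q+9)$&$\frac18(9q+15)$&$-\frac1{16}(5q+12)$\\
&$1$&$\frac1{64}q^2$&$-\frac3{128}q^2-\frac12(q+3)$&$\frac1{64}q^2+\frac58q+\frac32$&$-\frac1{32}q$&$-\frac18(q+3)$\\\hline
$\hat C^+$&$n^2$&0&$\frac12$&0&0&0\\
&$n$&0&$\frac12(q-9)$&$\frac14(27-9q)$&$\frac18(29q-23)$&$-\frac{27}{16}q$\\
&$1$&0&$\frac{27}{128}q^2+\frac12(q+7)$&$-\frac{53}{64}q^2-\frac94q-\frac92$&$\frac98q^2+\frac{101}{32}q$&$-\frac12q^2-\frac{13}8q+\frac78$\\\hline
$\hat Y$&$n^2$&0&$4$&$-6$&$3$&0\\
&$n$&0&$\frac92q$&$-\frac{43}4q-6$&$9q+\frac{15}2$&$-\frac52(q+1)$\\
&$1$&$\frac1{16}q^2$&$\frac38q^2-2q-2$&$-\frac{11}8q^2+\frac{13}8q+4$&$\frac12(3q^2+5q)$&$-\frac12(q+1)(q+3)$\\\hline
$\hat Z$&$n^2$&0&$4$&$-6$&$3$&0\\
&$n$&0&$\frac{19}4q$&$-\frac{51}4q-9$&$\frac{23}2q+11$&$-\frac72q-4$\\
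&$1$&$\frac1{32}q^2$&$\frac34q^2-2q-2$&$-\frac{21}8q^2+\frac{15}8q+6$&$\frac14(13q^2+17q)$&$-\frac32(q+1)(q+2)$\\\hline
$\hat W$&$n^2$&0&0&$3$&$-6$&$3$\\
&$n$&0&$-q$&$4q-3$&$-7q-2$&$\frac{15}4q+4$\\
&$1$&$\frac18q^2$&$-\frac{27}{32}q^2$&$\frac{35}{16}q^2+\frac54q+2$&$-\frac52q^2-\frac{17}8q$&$q^2+\frac32q+1$\\\hline
\end{tabular}
\end{center}
Adding the five quantities with the weights $10,-2,-1,3,1$ of (\ref{Qred}) gives
(\ref{QF}) and (\ref{Qw}).

\section{\label{AppB}Checks}

None of the following results was used in the derivation.

\subsection{Enlarged symmetry and limiting cases}

In three cases, symmetry forces the $F$ and $\omega$ components to coincide.
Equations (\ref{ric}) and (\ref{S})--(\ref{Qw}) give the following values for
both components.

(a) For $n=1$ and $\lambda=\frac12$, the metric on $SO(k+1)$ is bi-invariant. We
find $r=p/2$, $S=p^2/4$ and $Q=3p^3/8$, the principal chiral values~\cite{Hi81}.

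(b) For $N=4$, $k=3$ and $\lambda=\frac16$, the target is locally the normal
homogeneous space $SU(2)^3/SU(2)$. Permutations of the three factors make its
isotropy representation irreducible. We find $r=5/3$, $S=10/3$ and $Q=490/27$.
This space is not symmetric, so the check tests the derivative terms.

(c) The continuation to $k=-2$ and $\lambda=1$ describes the round quaternionic
sphere. We find $r=n-1$, $S=1-n$ and $Q=-(n-1)(n-3)$. These are the values for
constant curvature $-\frac12$ in the continued dimension $3-2n$.

In addition, for $k=2$ and $\lambda\to0$ the fiber decouples. There
$Q_F=14n^2+28n-32$, which agrees with the Grassmannian coefficient
$\frac18Q=\frac32Nnk-\frac54N^2+nk+\frac12N$ of~\cite{Hi81}.

\subsection{The $1/N$ expansion at the chiral point}

Solving $b_F=b_\omega=\eps$ near $\lambda=1$ gives
\[
\lambda=1-\frac{k+2}{4N}\left(1-\eps+\tfrac34\eps^2+\ldots\right)+O(N^{-2}).
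\]
Through order $\eps^3$ we then find
\begin{align*}
y_1&=\eps+\frac{k+1}{2N}\left(\eps^2+\tfrac12\eps^3\right)+O(N^{-2}),\\
y_2&=-\eps-\frac{k}{2N}\left(\eps+\tfrac12\eps^2-\tfrac14\eps^3\right)+O(N^{-2}),\\
\eta&=\frac{k+1}{2N}\left(\eps-\eps^2+\tfrac12\eps^3\right)
+\frac1{N^2}\Big[\frac{3k^2+7k+6}{8}\eps-\frac{3(k+1)^2}{4}\eps^2+\frac{13k^2+23k+4}{16}\eps^3\Big]+O(N^{-3}).
\end{align*}

The exponents $y_1$ and $\eta$ are also known at these orders in $1/N$ for all
$d$, from the Landau--Ginzburg--Wilson theory~\cite{PRV}. The $1/N$ terms agree.
The $1/N^2$ term of $\eta$ in Eq.~(4.39) of~\cite{PRV} is
\[
\tfrac14(k+1)^2\eta_{21}^{HF}+\tfrac14(k+3)\eta_{21}^{(a)}+\tfrac18(k^2+3k+4)\eta_{21}^{(b)} .
\]
Expanding the three functions defined there about $d=2$ gives, up to $O(\eps^4)$,
\[
\eta_{21}^{HF}=2\eps-5\eps^2+\tfrac{21}4\eps^3,\qquad
\eta_{21}^{(a)}=\eps-2\eps^2+\tfrac54\eps^3,\qquad
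\eta_{21}^{(b)}=-\eps+4\eps^2-4\eps^3 .
\]
Their combination equals our $1/N^2$ term for every $k$, including the three-loop
coefficient.

\end{document}
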